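\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Euler-Lagrange correspondence of conservative cellular automata
in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsukidaira and Nishinari obtained the Lagrange representation of the
generalized Burgers cellular automaton. Such a representation is now known
to exist for conservative cellular automata (CA) in one and two dimensions,
and its existence in higher dimensions has remained a conjecture. We prove
the conjecture. An explicit transformation, built from the max function and
the step function, gives a local and translation-invariant law of particle
motion for every conservative CA, whatever its dimension, radius and
capacity. We also show that, from three dimensions on, some CA of radius $r$
force their particles to jump a distance of at least $3r$. This value is
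optimal when particles may be divided.
\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton (CA) is called conservative when its states count
particles whose total number never changes~\cite{HT}. Such CA are standard
models of traffic flow~\cite{NS,FI}, and several of them are linked to
differential equations by the ultra-discrete limit~\cite{TTMS,NT}.

There are two ways to specify a model of this kind. The {\it Euler}
representation updates the number of particles at each site. The
{\it Lagrange} representation tells each particle where to go, given its
surroundings. Matsukidaira and Nishinari~\cite{MN1,MN2} passed from the first
to the second by writing
\begin{equation}\label{EL}
 S_j^t=\sum_{k\le j}U_k^t=\sum_n H(j-x_n^t).
\end{equation}
Here $U_k^t$ is the number of particles at site $k$ and time $t$,
$x_0^t\le x_1^t\le\cdots$ are their positions, and $H(x)$ is $1$ for
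$x\ge0$ and $0$ otherwise. Their generalized Burgers CA (GBCA) has capacity
$L$, maximum speed $V$ and perspective $P$, and obeys
$S_j^{t+1}=\max(S_{j-V}^t,S_{j+P}^t-LP)$. The main result of \cite{MN2} is
its Lagrange representation
\begin{equation}\label{GBCA}
 x_n^{t+1}=\min(x_n^t+V,\ x_{n+LP}^t-P),
\end{equation}
where $x_n^t=\infty$ beyond the last particle. That paper closes by calling
for a general Euler-Lagrange correspondence.

In one dimension the general problem is well understood. Fuk\'s~\cite{F} and
Pivato~\cite{P} showed that every conservative CA has a Lagrange
representation, and no particle needs to jump farther than the radius of the
CA~\cite{MBG}. Formulas like (\ref{GBCA}) are known for further
rules~\cite{OMT}, and all the possible flows have been classified~\cite{R}.
These results depend on numbering the particles from left to right.

Pivato asked whether the representation exists on higher-dimensional
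lattices~\cite{P}. Kari and Taati gave a positive answer in two
dimensions~\cite{KT}. Their construction is made for the $2\times2$
neighborhood, to which larger ones are reduced by grouping cells into blocks.
The general statement is conjectured in \cite{T}. In three or more dimensions
only special classes have been treated, such as binary CA with the von
Neumann neighborhood~\cite{WD}. A recent account~\cite{W} expects the result
of \cite{KT} to extend, but reports that this has not been carried out.

In this paper we establish the correspondence for every conservative CA in
every dimension $d$, with no grouping of cells. For the GBCA the construction
returns (\ref{GBCA}). We then ask how far the particles of a CA of radius $r$
have to jump. The one-dimensional answer $r$ fails: jumps of $2r$ can be
unavoidable for $d=2$, and jumps of $3r$ for $d\ge3$. Conversely, $3r$ always
suffices for divisible particles. For indivisible particles a bound depending
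only on $d$ and $r$ suffices.

\section{Conservative CA in arbitrary dimension}\label{sec:main}

We work on $\mathbb Z^d$ with the maximum norm $|\cdot|$. For a set $A$ of
sites, $A^r$ is the set of sites within distance $r$ of $A$. For a function
$U$ of the site, $U(A)$ is its sum over $A$. Sites are ordered by the
lexicographic order $\prec$, which is translation invariant. We put $H(j)=1$
for $j\succeq0$ and $H(j)=0$ otherwise.

Each site $j$ has a state $s_j$ from a finite set, and holds
$U_j=\mu(s_j)\in\{0,\ldots,L\}$ particles, where $L\ge1$. There is a state
$0$ with $\mu(0)=0$. Different states may hold equally many particles, so a
state can also record lanes, velocities or signals. The next state of $j$ is
a fixed function of the states within distance $r\ge1$ of $j$. We write
$U'_j=U'_j(s)$ for the number of particles at $j$ after one step, and
$B=(2r+1)^d$. A configuration is finite if all but finitely many states are
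$0$. The CA is conservative if $\sum_jU'_j=\sum_jU_j$ for all finite
configurations.

Two known consequences~\cite{P} hold for all configurations and all finite
sets $A$:
\begin{eqnarray}
 U'(A)&\le&U(A^r),\label{hall}\\
 \sum_{j\in A^r}\bigl(U'_j(\tilde s)-U'_j(s)\bigr)
 &=&\sum_{i\in A}\bigl(U_i(\tilde s)-U_i(s)\bigr)
 \quad\mbox{if $\tilde s=s$ outside $A$}.\label{loc}
\end{eqnarray}
To get (\ref{hall}), reset all states outside $A^r$ to $0$ and use
conservation. To get (\ref{loc}), reset both configurations to $0$ outside
$A^{2r}$ and subtract the two conservation laws.

By a {\it transfer} of speed $v<\infty$ we mean real numbers $M_{ij}(s)$,
given for every configuration $s$, which vanish for $|i-j|>v$ and satisfy
\begin{equation}\label{margin}
 \sum_jM_{ij}=U_i,\qquad \sum_iM_{ij}=U'_j .
\end{equation}
A transfer is {\it local} if, for some fixed $R$, each $M_{ij}$ depends only
on the states within distance $R$ of $i$. It is {\it homogeneous} if it
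commutes with all translations. A {\it Lagrange representation}, or particle
displacement representation~\cite{KT}, is a local homogeneous transfer whose
values are non-negative integers. Then $M_{ij}$ is the number of particles
that jump from $i$ to $j$. Our main result is the following.

{\it Every conservative CA on $\mathbb Z^d$ has a Lagrange representation.
The one constructed below has speed $(2T+1)r$, where}
\begin{equation}\label{KT}
 K=LB,\qquad T=\lceil 6dK\ln K\rceil .
\end{equation}

We begin with a signed transfer, obtained by the usual telescoping
argument~\cite{HT,T}. Let $s^{\succeq i}$ be $s$ with every {\it occupied}
site $k\prec i$ reset to $0$. Let $s^{\succ i}$ be $s$ with every occupied
site $k\preceq i$ reset to $0$. Put
\begin{equation}\label{Psi}
 \Psi_{ij}=U'_j(s^{\succeq i})-U'_j(s^{\succ i}).
\end{equation}
This integer depends only on the states within distance $r$ of $j$. It is
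homogeneous, and
\begin{equation}\label{supp}
 |\Psi_{ij}|\le L,\qquad
 \Psi_{ij}=0\quad\mbox{if $U_i=0$ or $|i-j|>r$}.
\end{equation}
Equation (\ref{loc}) with $A=\{i\}$ gives $\sum_j\Psi_{ij}=U_i$. The sum over
$i\in\{j\}^r$, taken in lexicographic order, telescopes. Its first term is
$U'_j(s)$. Its last term refers to a configuration with no particle in
$\{j\}^r$, and vanishes by (\ref{hall}). Hence $\Psi$ is a transfer, and it
remains to remove its negative entries.

For each $j$ we expand the positive and the negative entries in step
functions, as in (\ref{EL}):
\begin{eqnarray}
 \sum_{k\preceq i}\max(\Psi_{kj},0)&=&\sum_{n=1}^{U'_j+m_j}H(i-a_{j,n}),
 \label{lista}\\
 \sum_{k\preceq i}\max(-\Psi_{kj},0)&=&\sum_{n=1}^{m_j}H(i-b_{j,n}).
 \label{listb}
\end{eqnarray}
Here $m_j=\sum_k\max(-\Psi_{kj},0)$, and the sites $a_{j,n}$ and $b_{j,n}$
are non-decreasing in $n$. For each $n\le U'_j$ we place on the site
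$a_{j,n}$ a {\it ticket} marked $j$, which entitles one particle to jump to
$j$. For each $n\le m_j$ we draw an {\it arrow} from $b_{j,n}$ to
$a_{j,U'_j+n}$. By (\ref{supp}), every arrow has length at most $2r$ and
joins two occupied sites.

The tickets will be passed along the arrows in rounds $\tau=0,1,\ldots$, all
within one time step of the CA. Let $N_i^\tau$ be the number of tickets on
$i$, and $W_{ik}^\tau$ the number of arrows from $i$ to $k$. The numbers of
incoming and outgoing arrows are $I_i^\tau=\sum_kW^\tau_{ki}$ and
$O_i^\tau=\sum_kW^\tau_{ik}$. By construction
\[
 N_i^0+I_i^0=\sum_j\max(\Psi_{ij},0),\qquad
 O_i^0=\sum_j\max(-\Psi_{ij},0).
\]
Thus $I_i^0,O_i^0\le K$, and at $\tau=0$ we have
\begin{equation}\label{balance}
 N_i^\tau+I_i^\tau-O_i^\tau=U_i .
\end{equation}

In one round, every site lists its tickets by decreasing mark and its
outgoing arrows by decreasing end point. It pairs the two lists until one of
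them runs out. Each paired ticket moves along its arrow, and that arrow is
erased. The number of tickets sent from $i$ to $k$ is therefore
\begin{equation}\label{E}
 E_{ik}^\tau=\min\Bigl(W_{ik}^\tau,\
 \max\Bigl(N_i^\tau-\sum_{l\succ k}W_{il}^\tau,\ 0\Bigr)\Bigr),
\end{equation}
and
\begin{equation}\label{round}
 W_{ik}^{\tau+1}=W_{ik}^\tau-E_{ik}^\tau,\qquad
 N_i^{\tau+1}=N_i^\tau+\sum_k\bigl(E_{ki}^\tau-E_{ik}^\tau\bigr).
\end{equation}
These updates preserve (\ref{balance}). Since
$\sum_kE_{ik}^\tau=\min(N_i^\tau,O_i^\tau)$, we get
\begin{equation}\label{key}
 O_i^{\tau+1}=\max(O_i^\tau-N_i^\tau,0)=\max(I_i^\tau-U_i,0).
\end{equation}

Equation (\ref{key}) makes the arrows disappear within a bounded number of
rounds. If $I_i^\tau>0$, then $i$ is occupied and $I_i^\tau\le K$, so that
\[
 O_i^{\tau+1}\le I_i^\tau-1\le(1-1/K)\,I_i^\tau .
\]
If $I_i^\tau=0$, then $O_i^{\tau+1}=0$. An arrow that ends in a finite set
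$A$ starts in $A^{2r}$. Summing over $A$, we find
\begin{equation}\label{decay}
 O^{\tau+1}(A)\le(1-1/K)\,O^\tau(A^{2r}).
\end{equation}
We apply this $T$ times, starting from $A=\{i\}$, and use
$(4rT+1)^d\le B(2T)^d\le K(2T)^d$:
\begin{equation}\label{end}
 O_i^T\le(1-1/K)^TK(4rT+1)^d<e^{-T/K}K^2(2T)^d .
\end{equation}
Because $3d\le K$ and $\ln K\le K/2$, we have $2T\le2K^3+2\le K^4$. The
right-hand side of (\ref{end}) is thus at most $K^{-6d+2+4d}\le1$. So the
integer $O_i^T$ is zero at every site of every configuration, finite or not.

No arrow is left after $T$ rounds, and (\ref{balance}) becomes $N_i^T=U_i$.
Each site now holds one ticket for each of its particles. Let $M_{ij}$ be the
number of tickets marked $j$ on the site $i$. There are $U'_j$ tickets marked
$j$ in all, so (\ref{margin}) holds. A ticket starts within distance $r$ of
its mark and moves at most $2r$ in a round, which gives the speed $(2T+1)r$.
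The initial tickets and outgoing arrows of a site depend on the states within
distance $2r$, and each round adds $2r$ to this distance. Hence $M$ is local.
Every step commutes with translations, so $M$ is homogeneous. This completes
the proof. The law of motion is read off from
\begin{equation}\label{motion}
 \sum_{k\preceq j}M_{ik}=\sum_{n=1}^{U_i}H(j-X_{i,n}),\qquad
 X_{i,1}\preceq X_{i,2}\preceq\cdots,
\end{equation}
where $X_{i,n}$ is the next position of the $n$-th particle on the site $i$.

The removal of the arrows is an explicit, quantitative instance of a
cancellation theorem of Wehrung (Theorem 5.3.8 of \cite{We}; see also
\cite{A}). For equidecomposability types under a class of groups that
includes $\mathbb Z^d$, it states that $x+z=y+z$ implies $x=y$ whenever
$z\le nx$ for some $n$. The idea of cancelling by means of slow volume growth
comes from there. The link with CA is (\ref{supp}), which attaches every
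arrow to a particle.

Let us specialize to the GBCA, for which $d=1$ and $r=\max(V,P)$. According
to (\ref{GBCA}), deleting the particles on all sites behind $i$ does not
change the motion of the others. So (\ref{Psi}) counts the particles that
(\ref{GBCA}) moves from $i$ to $j$. There are no arrows, $M=\Psi$, and
(\ref{motion}) is exactly (\ref{GBCA}). The Fukui-Ishibashi model ($L=P=1$)
and the quick-start model ($L=V=1$) are included.

For an example with an arrow, take rule 226, in which a particle steps to the
left if that site is empty. With particles on the sites $0$ and $1$ only, we
have $\Psi_{1,0}=\Psi_{0,-1}=\Psi_{0,1}=1$ and $\Psi_{0,0}=-1$. The site $0$
holds the tickets $-1$ and $1$, and an arrow leads from $0$ to $1$. One round
gives $M_{0,-1}=M_{1,1}=1$, as expected.

\section{Multi-value CA with long jumps}\label{sec:lower}

A single finite configuration never requires a jump longer than $r$. Indeed,
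(\ref{hall}) is the condition of Hall's marriage theorem~\cite{H} for
matching each new particle with its own old particle within distance $r$
(see also \cite{KT,T}). The totals are equal. Hence, for each finite $s$,
there is a non-negative integer matrix $G(s)$ that satisfies (\ref{margin})
and vanishes for $|i-j|>r$. In this section we show that such matrices cannot
in general be chosen locally. Put $D=2r$ for $d=2$ and $D=3r$ for $d\ge3$.

{\it For every $d\ge2$ and $r\ge1$ there is a conservative CA of radius $r$,
with states $0,\ldots,L$ and $\mu(n)=n$, that has no non-negative local
transfer of speed less than $D$. This holds even if the transfer is allowed
to be real-valued and inhomogeneous.}

Let $e=(1,0,\ldots,0)$. For $d=2$ we put
\[
 p_1=q_1=(0,-r),\qquad p_2=q_2=(0,r),\qquad c=(0,0).
\]
For $d\ge3$ we put, with all further coordinates zero,
\[
 \begin{array}{lll}
 p_1=(0,r,-r),&\quad p_2=(0,-r,r),&\quad c=(0,-r,-r),\\
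 q_1=(0,0,-2r),&\quad q_2=(0,-2r,0).&
 \end{array}
\]
In both cases, for $l=1,2$,
\begin{equation}\label{geom}
 |c|,\ |p_l|,\ |q_l-p_l|,\ |q_l-c|\le r,\qquad
 |q_1-p_2|=|q_2-p_1|=D .
\end{equation}
Let $u_z$, $w_z$, $\alpha_z$ and $\beta_z$ be the indicators of
$s_{z+p_1}=1$, $s_{z+p_2}=2$, $s_{z+c}=3$ and $s_{z+c}=4$, respectively. Let
$\nu_z=1-\alpha_z-\beta_z$, and define
\begin{eqnarray}
 g^1_z&=&u_{z+e}(\nu_zu_z+\alpha_z),\qquad
 g^2_z\ =\ w_{z+e}(\nu_zw_z+\beta_z),\nonumber\\
 g^0_z&=&\min(u_z,w_z)+\max(u_{z+e},w_{z+e})-g^1_z-g^2_z .
\end{eqnarray}
Take $L=12B$. For $5\le n\le L$, fix integers $0\le h_k(n)\le12$, indexed by
$|k|\le r$, with $\sum_kh_k(n)=n$. For $n\le4$ put $h_k(n)=0$. The Euler
representation of our CA is
\begin{equation}\label{long}
 U'_j=g^0_j+(g^1+3\alpha)_{j-q_1}+(g^2+w+4\beta)_{j-q_2}
 +\sum_{|k|\le r}h_k(s_{j-k}).
\end{equation}

We first check that this is a conservative CA. Its radius is $r$ by
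(\ref{geom}). Each of $g^1_z$ and $g^2_z$ is $0$ or $1$, and is at most
$\max(u_{z+e},w_{z+e})$. If both are $1$, then $\nu_z=u_z=w_z=1$. Hence
$g^0_z\ge0$ and $U'_j\ge0$. The first three terms of (\ref{long}) add up to
at most $2+4+6=12$. They vanish unless some site of $\{j\}^r$ is in one of
the states $1,\ldots,4$, and in that case the last term is at most $12(B-1)$.
Hence $U'_j\le L$. Finally, for a finite configuration
$\sum_z(g^0_z+g^1_z+g^2_z)=\sum_z(u_z+w_z)$. The first three terms of
(\ref{long}) therefore sum to $\sum_z(u_z+2w_z+3\alpha_z+4\beta_z)$, the
number of particles in the states $1,\ldots,4$. The last term accounts for
all the others.

Now suppose that $M$ is a non-negative transfer of speed $v<D$, local with
range $R$. Fix an integer $\ell>R+v$. Form lane 1 by putting the state $1$ on
the sites $ne+p_1$, and lane 2 by putting the state $2$ on the sites
$ne+p_2$, for $1\le n\le2\ell$. Put either the state $3$ or the state $4$ on
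the site $c$, and $0$ everywhere else.

Call a site {\it left} if its first coordinate is at most $\ell$. By
(\ref{long}), after one step the left sites hold one particle on each
$ne+q_1$ and two on each $ne+q_2$, for $1\le n\le\ell$. In addition they hold
four particles on $q_1$ if $s_c=3$, and five on $q_2$ if $s_c=4$. They hold
no others.

Let $J_l$ be the net amount that $M$ carries from left to right, counting
only what starts in lane $l$. Only sites farther than $R$ from $c$
contribute, so $J_l$ is the same for both choices of $s_c$. By (\ref{geom}),
lane 2 cannot reach the line $q_1+\mathbb Ze$, and lane 1 cannot reach the
line $q_2+\mathbb Ze$. We count what arrives on the left part of the first
line when $s_c=3$, and on the left part of the second line when $s_c=4$:
\begin{equation}
 \ell+4\le(\ell-J_1)+3,\qquad 2\ell+5\le(2\ell-J_2)+4 .
\end{equation}
Thus $J_1+J_2\le-2$. But the balance of all left sites for $s_c=3$ reads
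$3\ell+4=3\ell+3-J_1-J_2$, so $J_1+J_2=-1$. This contradiction proves the
claim.

In words, one unit of current has to run backward along the two lanes. The
state at $c$ decides which lane must carry it, and the particles far from $c$
cannot see that state.

\section{Maximum speed of particles}

The speed found in Sec.~\ref{sec:main} is much larger than $3r$, and it grows
with $L$. In this section we prove three further upper bounds, valid for
every conservative CA of radius $r$ on $\mathbb Z^d$.

{\it (i) There is a non-negative, real-valued, local and homogeneous transfer
of speed $3r$.}

{\it (ii) There is a non-negative, integer-valued, local transfer of speed
$(2d+1)r$ that commutes with the translations in $2r(d+1)\mathbb Z^d$.}

{\it (iii) There is a Lagrange representation whose speed is bounded in terms
of $d$ and $r$ alone.}

By Sec.~\ref{sec:lower}, the speed in (i) is the best possible for every
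$d\ge3$ and every $r$.

To prove (i), put $\ell=8LrdB^2$. For a cube $C$ with $\ell$ sites on a side,
let $s^C$ equal $s$ on $C$ and $0$ elsewhere. Choose the matrices $G$ of
Sec.~\ref{sec:lower} so that translated configurations receive translated
matrices. Define
\begin{equation}\label{Theta}
 \Theta=\Psi(s)+\ell^{-d}\sum_C\bigl(G(s^C)-\Psi(s^C)\bigr),
\end{equation}
where $C$ runs over all such cubes. Each term of the sum has zero row sums
and zero column sums, and its row $i$ vanishes unless $i\in C$ and $U_i>0$.
So $\Theta$ is a local homogeneous transfer of speed $r$ whose rows vanish at
empty sites.

Let $|i-j|\le r$. Of the $\ell^d$ cubes that contain $i$, exactly
$(\ell-2r)^d$ contain $\{j\}^r$, and for these $\Psi_{ij}(s^C)=\Psi_{ij}(s)$.
Since $G\ge0$, it follows that
\begin{equation}
 \Theta_{ij}\ge-2L\bigl(1-(1-2r/\ell)^d\bigr)\ge-\frac{4Lrd}{\ell}
 =-\frac1{2B^2}.
\end{equation}
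Write $\Theta^\pm=\max(\pm\Theta,0)$ and $d^\pm_j=\sum_i\Theta^\pm_{ij}$. Then
$d^-_j\le d^+_j$, and every row or column of $\Theta^-$ sums to at most
$1/(2B)$. For an occupied site $i$, let $y_i$ be the lexicographically first
site at which row $i$ is largest. We have $\Theta_{iy_i}\ge1/B$, because the
row has at most $B$ non-zero entries and sums to $U_i\ge1$.

For every triple $(i,k,j)$ with $\Theta_{ij}<0<\Theta_{kj}$, we now add the
amount
\begin{equation}
 \Theta^-_{ij}\Theta^+_{kj}/d^+_j
\end{equation}
to the entries $(i,j)$ and $(k,y_i)$, and subtract it from the entries
$(k,j)$ and $(i,y_i)$. This is done for all triples at once. It preserves
(\ref{margin}), locality and homogeneity. A negative entry $(i,j)$ gains at
least $\Theta^-_{ij}$, and only positive entries lose anything. In the role
$(k,j)$, a positive entry loses
$\Theta_{kj}d^-_j/d^+_j\le\min(\Theta_{kj},1/(2B))$ in total. The only further
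losses fall on the entries $(i,y_i)$, which are at least $1/B$, and they
amount to $\sum_j\Theta^-_{ij}\le1/(2B)$. So all entries end up non-negative.
Since $|k-y_i|\le|k-j|+|j-i|+|i-y_i|\le3r$, (i) is proved.

For (ii) we use the covering by shifted grids that is familiar from dimension
theory. Put $p=2r(d+1)$. For $n=0,\ldots,d$, let $\Gamma_n$ be the set of
sites with no coordinate congruent modulo $p$ to any of
$2rn,\ldots,2rn+2r-1$. Each coordinate excludes a site from only one
$\Gamma_n$, so these $d+1$ sets cover the lattice. Each $\Gamma_n$ is a union
of cubes of side $2rd$ at mutual distances greater than $2r$.

Start from the configuration $0$. At stage $n$, restore the states of $s$ on
the sites of $\Gamma_n$ not yet restored. We shall keep a destination for
each restored particle, in such a way that the destinations reproduce $U'$ of
the current configuration. The cubes $C$ of one stage affect $U'$ on the
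disjoint sets $C^r$, so they can be treated separately.

Let $Y$ and $\tilde Y$ be the values of $U'$ before and after $C$ is
restored, and let $\Delta$ count the particles restored with $C$. Given
$A\subset C^r$, let $\hat Y$ be the value of $U'$ when only the part
$C\cap A^r$ is restored, and put $A_*=(C\cap A^r)^r$. Then
$A\subset A_*\subset A^{2r}\cap C^r$, and (\ref{loc}) gives
\begin{equation}
 \tilde Y(A)=\hat Y(A)\le\hat Y(A_*)=Y(A_*)+\Delta(A^r)
 \le Y(A^{2r}\cap C^r)+\Delta(A^r).
\end{equation}
It also gives $\tilde Y(C^r)=Y(C^r)+\Delta(C)$. By the marriage theorem, the
new destinations in $C^r$ can be matched one to one with the old destinations
in $C^r$ together with the restored particles. In this matching an old
destination moves by at most $2r$, and a restored particle receives a
destination within distance $r$. A particle takes part in at most $d$ later
stages, so the final speed is $(2d+1)r$.

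We choose each matching as a fixed function of $n$ and of the states on
$C^{2r}$, in coordinates relative to $C$. Particles with a common destination
are ordered by their sites of origin. The resulting transfer commutes with
the translations in $p\mathbb Z^d$. It is local, with a range $R\ge2r$ that
depends only on $d$ and $r$, because there are $d+1$ stages and the cubes
have side $2rd$. This proves (ii).

For (iii), let $\Phi\ge0$ be the average of the transfer (ii) over the $p^d$
positions of the grid. It is homogeneous and has speed $v=(2d+1)r$. The
difference $Z=\Phi-\Psi$ has zero row and column sums, and its rows vanish at
empty sites. Telescoping as in (\ref{Psi}) gives
\begin{equation}
 Z(s)=\sum_kZ^k,\qquad Z^k=Z(s^{\succeq k})-Z(s^{\succ k}).
\end{equation}
Each $Z^k$ has zero row and column sums, and its row $i$ vanishes unless
$|i-k|\le R$ and $U_i>0$.

We round each entry of $Z^k$ up or down to an integer without changing these
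sums. This is a standard fact~\cite{Ba}, with a short proof. No row or column
contains exactly one non-integer entry, so the non-integer entries, if there
are any, contain a cycle. Adding and subtracting a common amount alternately
along the cycle, until one entry becomes an integer, reduces their number.
Entries that are already integers never change. We fix one rounding
$\hat Z^k$ for each matrix, in coordinates relative to $k$.

Then $\hat\Psi=\Psi+\sum_k\hat Z^k$ is a local, homogeneous, integer transfer
of speed $v$ whose rows vanish at empty sites. Its entries satisfy
\[
 \hat\Psi_{ij}\ge\Phi_{ij}-(2R+1)^d\ge-(2R+1)^d .
\]
We use $\hat\Psi$ in (\ref{lista}) and (\ref{listb}). Each $j$ produces at
most $(2v+1)^d(2R+1)^d$ arrows, all with both ends in $\{j\}^v$. Hence
$I^0_i$ and $O^0_i$ are at most
\begin{equation}
 \hat K=(2v+1)^{2d}(2R+1)^d .
\end{equation}
Also $\hat K\ge(2v+1)^d$. The argument from (\ref{balance}) to (\ref{motion})
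therefore applies with $v$ and $\hat K$ in place of $r$ and $K$. It gives a
Lagrange representation of speed
$(2\lceil6d\hat K\ln\hat K\rceil+1)v$. This bound involves neither $L$ nor the
number of states, and (iii) is proved.

\section{Fundamental diagrams}

A CA has many Lagrange representations, and we now check that they all give
the same fundamental diagram. Consider a periodic configuration whose period
is a cube $\Omega$ of $|\Omega|$ sites. For a local homogeneous transfer $M$,
define the density and the flow vector by
\begin{equation}
 \rho=\frac{U(\Omega)}{L|\Omega|},\qquad
 Q=\frac1{L|\Omega|}\sum_{i\in\Omega}\sum_j(j-i)M_{ij}.
\end{equation}
For the GBCA these are the quantities used in \cite{MN2}.

Keep a cube of $m^d$ periods and reset the other sites to $0$. For this
finite configuration, (\ref{margin}) gives
\begin{equation}\label{moment}
 \sum_{i,j}(j-i)M_{ij}=\sum_jj\,(U'_j-U_j).
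\end{equation}
By locality and homogeneity, the left-hand side is
$m^dL|\Omega|Q+O(m^{d-1})$. The right-hand side does not involve $M$. Letting
$m\to\infty$, we see that $Q$ is the same for all local homogeneous
transfers. It can therefore be computed from $\Psi$, that is, directly from
the Euler rule.

Equation (\ref{moment}) also holds with $G$ in place of $M$, and this gives
$|Q|\le r\rho$. So the mean velocity never exceeds $r$, even for the CA
(\ref{long}), in which individual particles have to move faster.

\section{Concluding discussions}

We have given an Euler-Lagrange transformation for all conservative CA on
$\mathbb Z^d$. It consists of the signed transfer (\ref{Psi}), the
step-function expansions (\ref{lista}) and (\ref{listb}), and a bounded number
of iterations of (\ref{E}) and (\ref{round}). It contains the correspondence
for the GBCA, and it answers the question of Pivato in every dimension. Being
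homogeneous, the law of motion is also valid on periodic lattices of any
size.

Higher dimensions differ from one dimension in that a local law of motion may
need jumps longer than the radius of the CA. For divisible particles and
$d\ge3$, the necessary speed in the worst case is exactly $3r$. Two
quantitative questions remain open. For $d=2$ we have only placed this speed
between $2r$ and $3r$. For Lagrange representations, which are both
integer-valued and homogeneous, our upper bounds are far above $3r$, and we
do not know whether a bound linear in $r$ holds.

\end{document}
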